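\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{Ratios of Artin $L$-functions without a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
Hochfilzer and Oliver showed that certain Artin $L$-functions of degree $3$ have infinitely many poles after division by the Riemann zeta function.
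We give a short proof which uses no converse theorem and no modular or Maass forms.
If the ratio had finitely many poles, then its Dirichlet coefficients would obey a mean square bound which is incompatible with their values at the primes.

\section{Introduction}\label{sec.intro}

The subject of this paper is the ratio of the $L$-function of a $3$-dimensional Artin representation to the Riemann zeta function.
Unrelated $L$-functions are expected to share essentially no non-trivial zeros, so such a ratio should have infinitely many poles unless $\zeta(s)$ is visibly a factor of the numerator.

The difficulty of proving that a ratio $\Lambda_2(s)/\Lambda_1(s)$ of completed $L$-functions has infinitely many poles grows with the difference $d_2-d_1$ of their degrees.
For $d_2-d_1\leq1$, see \cite{MM}, \cite{BP}, \cite{B15}.
For $d_2-d_1=2$, special cases were treated by Raghunathan \cite{R99} and by Neururer and Oliver \cite{NO}.
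We give a new proof of the following result, which Hochfilzer and Oliver \cite[Theorem~1.1]{HO} stated for primitive $L(s,\phi)$, that is, when $L(s,\phi)$ is not a product of $L$-functions of lower degree.

\begin{theorem}\label{thm.main}
Let $\phi$ be an Artin representation of $\mathrm{Gal}(\overline{\Q}/\Q)$ of dimension $3$, in which the subspace fixed by complex conjugation has dimension $p\geq1$.
Suppose that $L(s,\phi)$ is primitive or, more generally, that $\phi$ is irreducible.
Then the ratio $\Lambda(s,\phi)/\xi(s)$ of the completions of $L(s,\phi)$ and $\zeta(s)$ has infinitely many poles.
\end{theorem}

The proof in \cite{HO} shows that a ratio with finitely many poles would be automorphic.
For $p\in\{1,3\}$ it develops a converse theorem with poles for Maass forms of eigenvalue $1/4$, and for $p=2$ it uses the converse theorem of Booker and Krishnamurthy \cite{BK}.
It also needs the root numbers of the twists of $\phi$, and a theorem on the linear independence of Euler products.
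Raghunathan \cite{R24} has since generalised the result to $L$-functions of degrees $n$ and $n-2$.
His argument also passes through a converse theorem for $\mathrm{GL}(2)$, with the root numbers controlled by their stability under highly ramified twists.

Our observation is that a single inequality can take the place of automorphy.
Write $L(s,\phi)/\zeta(s)=\sum a_nn^{-s}$, and suppose that this function has finitely many poles.
In Section~\ref{sec.prelim} we bound its additive twists on the line $\Re(s)=-\frac12$, using the functional equations only in absolute value.
In Section~\ref{sec.ms}, three terms of a Taylor series show that these twists are entire.
Plancherel's theorem and Dirichlet's approximation theorem then give
\[
\sum_{n=1}^\infty|a_n|^2n^{-1-\delta}\ll\delta^{-1}\qquad(\delta\to0^+).
\]
In Section~\ref{sec.proof} we note that the same sum is $\gg\delta^{-2}$, because the virtual character $\tr\phi-1$ has inner product $2$ with itself.
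The three values of $p$ are handled together, no root number is computed, and no Bessel or hypergeometric function appears.

Several of the ideas have earlier sources.
That finitely many poles in degree $2$ force the twists to be holomorphic is a discovery of Booker \cite{B03}, building on Conrey and Ghosh \cite{CG}, and it underlies \cite{BK}, \cite{NO}, \cite{HO} and \cite{R24}.
We give a short proof of the version we need.
In it, Lemma~\ref{lem.period} is modelled on the period functions of Lewis and Zagier \cite{LZ}, and Lemma~\ref{lem.transform} is a transformation formula of the kind studied by Kaczorowski and Perelli \cite{KP}.
Duke and Iwaniec \cite{DI} bounded Dirichlet coefficients directly from twisted functional equations.
The mean square of the coefficients at primes is Selberg's test for primitivity, which Murty \cite{Murty} applied to Artin $L$-functions.
No result from any of these papers is assumed below.

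Before turning to an example and some remarks, we fix notation.
Put $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.
If complex conjugation has the eigenvalues $\pm1$ with multiplicities $n_\pm$ in an Artin representation $\rho$, then
\[
\Lambda(s,\rho)=\Gamma_\R(s)^{n_+}\Gamma_\R(s+1)^{n_-}L(s,\rho).
\]
The trivial representation gives $\xi(s)=\Gamma_\R(s)\zeta(s)$.
Implied constants may depend on $\phi$, and on $\varepsilon>0$ where it occurs.

\begin{example}
Let $K$ be a quartic field whose Galois closure has group $A_4$ or $S_4$.
Then $\zeta_K(s)=\zeta(s)L(s,\phi)$ with $\phi$ irreducible, and $p+1\geq2$ is the number of infinite places of $K$.
Hence the completion of $\zeta_K(s)/\zeta(s)^2$ has infinitely many poles.
\end{example}

\begin{remark}\label{rem.primitive}
If $\phi=\phi_1\oplus\phi_2$, then $L(s,\phi)=L(s,\phi_1)L(s,\phi_2)$.
So primitivity does imply irreducibility.
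An alternative hypothesis, involving a single Euler factor, is mentioned in the introduction of \cite{HO}.
We cover it in Remark~\ref{rem.Euler}.
\end{remark}

\begin{remark}
Proofs of Artin's holomorphy conjecture and of the extended Riemann hypothesis have recently been announced; see \cite{Liu} and the references there.
Those statements do not compare the zeros of $\zeta(s)$ with the zeros of $L(s,\phi)$, and we do not use them.
\end{remark}

\section{Preliminaries}\label{sec.prelim}

From now on, $\phi$ is irreducible of dimension $3$ and conductor $N$, with $p\geq1$.
In this section we locate the possible poles of the twists of $L(s,\phi)/\zeta(s)$, and estimate these twists to the left of the critical strip.

\subsection{Artin $L$-functions}
Let $\rho$ be an Artin representation of $\mathrm{Gal}(\overline{\Q}/\Q)$ on a space $V$, with conductor $N(\rho)$ and contragredient $\bar\rho$.
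The letter $\ell$ always denotes a prime, and $I_\ell$ an inertia group at $\ell$.
For $\Re(s)>1$,
\[
L(s,\rho)=\prod_\ell P_\ell(\ell^{-s},\rho)^{-1},\qquad
P_\ell(X,\rho)=\det\left(1-X\rho(\Frob_\ell)\mid V^{I_\ell}\right),
\]
and the roots of $P_\ell(X,\rho)$ have modulus $1$.
We use the following classical consequences of Brauer induction and Hecke's theory; see \cite[Chapter~VII]{Neu} and \cite[Chapter~5]{IK}.
\begin{enumerate}
\item[(A)] The function $L(s,\rho)$ is a quotient of entire functions of finite order.
It has no zeros or poles in $\Re(s)\geq1$, apart from a pole at $s=1$ whose order is the multiplicity of the trivial representation in $\rho$.
\item[(B)] We have $\Lambda(s,\rho)=w(\rho)N(\rho)^{\frac12-s}\Lambda(1-s,\bar\rho)$, where $|w(\rho)|=1$.
\end{enumerate}

Let $\psi$ be a primitive Dirichlet character of conductor $r_0\geq1$, viewed as a Galois character.
Directly from the definition,
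\begin{equation}\label{eq.localtwist}
P_\ell(X,\phi\otimes\psi)=P_\ell(\psi(\ell)X,\phi)\qquad\text{unless $\ell$ divides both $N$ and $r_0$.}
\end{equation}
We also have
\begin{equation}\label{eq.conductor}
N(\phi\otimes\psi)\leq Nr_0^3.
\end{equation}
Indeed, the exponent of $\ell$ in $N(\rho)$ is $\sum_{i\geq0}[H_0:H_i]^{-1}\codim V^{H_i}$, where the $H_i$ are the ramification groups at $\ell$.
Twisting $\phi$ by $\psi$ leaves the $i$th codimension unchanged if $\psi$ is trivial on $H_i$, and raises it by at most $3$ otherwise.

Define
\[
F_\psi(s)=\frac{L(s,\phi\otimes\psi)}{L(s,\psi)},\qquad
G_\psi(s)=\frac{L(s,\bar\phi\otimes\psi)}{L(s,\psi)}.
\]
By (B) and equation~\eqref{eq.conductor},
\begin{equation}\label{eq.FE}
\gamma_\psi(s)F_\psi(s)=w_\psi Q_\psi^{\frac12-s}\gamma_\psi(1-s)G_{\bar\psi}(1-s),
\qquad|w_\psi|=1,\quad0<Q_\psi\leq Nr_0^2.
\end{equation}
Here $\gamma_\psi(s)=\Gamma_\R(s)^{p-1}\Gamma_\R(s+1)^{3-p}$ if $\psi$ is even, and the two exponents are exchanged if $\psi$ is odd.
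Since $1\leq p\leq3$, the function $\gamma_\psi(s)$ has no zeros.
When $\psi$ is trivial we drop the subscript, and then $Q=N$.

\begin{lemma}\label{lem.char}
Every pole of $F_\psi(s)$ lies in the strip $0\leq\Re(s)<1$.
On the line $\Re(s)=-\frac12$ we have $F_\psi(s)\ll r_0^2|s|^2$.
\end{lemma}

\begin{proof}
As $\phi\otimes\psi$ is irreducible and non-trivial, (A) excludes poles in $\Re(s)\geq1$.
Equation~\eqref{eq.FE} excludes poles in $\Re(s)<0$.
On $\Re(s)=-\frac12$, Stirling's formula gives $\gamma_\psi(1-s)/\gamma_\psi(s)\ll|s|^2$, and the Euler product gives $|G_{\bar\psi}(1-s)|\leq\zeta(3/2)^4$.
The bound now follows from equation~\eqref{eq.FE}.
\end{proof}

\subsection{Additive twists}
Write $F(s)=L(s,\phi)/\zeta(s)=\sum a_nn^{-s}$, so that $G(s)=\sum\bar a_nn^{-s}$.
The sequence $a_n$ is multiplicative, and
\begin{equation}\label{eq.local}
P_\ell(X,\phi)\sum_{k\geq0}a_{\ell^k}X^k=1-X.
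\end{equation}
Hence $|a_{\ell^k}|\leq\binom{k+2}{2}+\binom{k+1}{2}=(k+1)^2$, and $a_n\ll n^\varepsilon$.
For $\alpha\in\Q$ and $\Re(s)>1$, put
\[
F(s,\alpha)=\sum_{n=1}^\infty a_ne(n\alpha)n^{-s},\qquad
G(s,\alpha)=\sum_{n=1}^\infty\bar a_ne(n\alpha)n^{-s}.
\]
Since $\bar\phi$ satisfies the same hypotheses as $\phi$, the next lemma applies to $G(s,\alpha)$ as well.
A star restricts a sum to reduced residue classes.

\begin{lemma}\label{lem.add}
For $\alpha\in\Q$, the function $F(s,\alpha)$ is a quotient of entire functions of finite order, and its poles lie in the strip $0\leq\Re(s)<1$.
For $q\geq1$ and $\Re(s)=-\frac12$, we have
\begin{equation}\label{eq.addbound}
\sideset{}{^*}\sum_{a\bmod q}|F(s,a/q)|^2\ll|s|^4q^5\nu(q),\qquad\text{where}\quad\nu(q)=\sum_{d\mid q}d^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
On $(\Z/r\Z)^\times$ there is a Fourier expansion $e(b/r)=\sum_{\chi\bmod r}c_\chi\chi(b)$, and $\sum_\chi|c_\chi|^2=1$ by Parseval's identity.
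Sorting the integers $n$ according to $d=(n,q)$, we find for $(a,q)=1$ that
\begin{equation}\label{eq.decomp}
F(s,a/q)=\sum_{dr=q}d^{-s}\sum_{\chi\bmod r}c_\chi\chi(a)D_{d,\chi}(s),\qquad
D_{d,\chi}(s)=\sum_{m=1}^\infty a_{dm}\chi(m)m^{-s}.
\end{equation}
Let $\chi$ be induced by the primitive character $\psi$ of conductor $r_0$.
Comparing Euler products gives $D_{d,\chi}(s)=F_\psi(s)\prod_\ell E_\ell(s)$, where, for $\ell^k\,\|\,d$ and $x=\psi(\ell)\ell^{-s}$,
\[
E_\ell(s)=\frac{P_\ell(\ell^{-s},\phi\otimes\psi)}{1-x}\sum_{j\geq0}a_{\ell^{k+j}}\chi(\ell^j)\ell^{-js}.
\]
We evaluate this with equation~\eqref{eq.localtwist}, and bound it on $\Re(s)=-\frac12$.
On that line $|1-x|\asymp|x|=\ell^{1/2}$ whenever $\ell\nmid r_0$.
\begin{enumerate}
\item If $\ell\nmid r$, then $(1-x)E_\ell=P_\ell(x,\phi)\sum_ja_{\ell^{k+j}}x^j$.
For $j\geq3$, the coefficient of $x^j$ here is the coefficient of $X^{k+j}$ in equation~\eqref{eq.local}, namely zero.
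So $(1-x)E_\ell$ is a polynomial in $x$ of degree at most $2$, and $E_\ell\ll(k+1)^2\ell^{1/2}$.
If $k=0$, then $E_\ell=1$.
\item If $\ell\mid r$ and $\ell\nmid r_0$, then $E_\ell=a_{\ell^k}P_\ell(x,\phi)/(1-x)\ll(k+1)^2\ell$.
\item If $\ell\mid r_0$, then $E_\ell=a_{\ell^k}P_\ell(\ell^{-s},\phi\otimes\psi)$.
The last factor is $1$ unless $\ell\mid N$, so $E_\ell\ll(k+1)^2$.
\end{enumerate}
Thus $E_\ell=1$ unless $\ell\mid Nd(r/r_0)$, and each $E_\ell$ is a rational function of $\ell^{-s}$ with no poles off the line $\Re(s)=0$.
Together with (A) and Lemma~\ref{lem.char}, this proves the first assertion.

On $\Re(s)=-\frac12$, the three estimates and the divisor bound give
\[
\prod_\ell E_\ell(s)\ll d^{\frac12+\varepsilon}(r/r_0)^{1+\varepsilon}\ll d^{3/4}(r/r_0)^2.
\]
By Lemma~\ref{lem.char}, it follows that $d^{-s}D_{d,\chi}(s)\ll|s|^2r^2d^{5/4}=|s|^2q^2d^{-3/4}$.
Let $T_d(a)$ be the term indexed by $d$ in equation~\eqref{eq.decomp}.
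The characters modulo $r$ remain orthogonal on $(\Z/q\Z)^\times$, so
\[
\sideset{}{^*}\sum_{a\bmod q}|T_d(a)|^2\leq q\sum_{\chi\bmod r}|c_\chi|^2\,|d^{-s}D_{d,\chi}(s)|^2\ll|s|^4q^5d^{-3/2}.
\]
Finally, $|\sum_dT_d(a)|^2\leq\zeta(5/4)\sum_dd^{5/4}|T_d(a)|^2$ by the Cauchy--Schwarz inequality, which gives equation~\eqref{eq.addbound}.
\end{proof}

\begin{cor}\label{cor.growth}
If $F(s,\alpha)$ has finitely many poles, then it grows at most polynomially as $|\Im(s)|\to\infty$ in the strip $-\frac12\leq\Re(s)\leq\frac32$.
\end{cor}

\begin{proof}
Multiply by a polynomial to remove the poles.
The product is entire and is a quotient of entire functions of finite order, so it has finite order by Hadamard's theorem.
It is polynomially bounded on both edges of the strip, and the Phragm\'en--Lindel\"of principle applies.
\end{proof}

\section{A mean square bound}\label{sec.ms}

For $z=x+iy$ in the upper half-plane, put
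\[
f(z)=\sum_{n=1}^\infty a_ne(nz),\qquad g(z)=\sum_{n=1}^\infty\bar a_ne(nz).
\]
Both functions are $O(y^{-1-\varepsilon})$ and decay exponentially as $y\to\infty$.
Complex powers are principal values, and $\int_{(c)}$ is an integral upwards along $\Re(s)=c$.
The goal of this section is the following result.

\begin{theorem}\label{thm.ms}
If $F(s)$ has finitely many poles, then
\[
\sum_{n=1}^\infty|a_n|^2n^{-1-\delta}\ll\delta^{-1}\qquad(0<\delta\leq1).
\]
\end{theorem}

We first show that the additive twists are entire.
The starting point is that, whatever the value of $p$, the functions $f$ and $g$ satisfy a weight $1$ relation up to an error which is holomorphic across the positive real axis.

\begin{lemma}\label{lem.period}
If $F(s)$ has finitely many poles, then there is a constant $\kappa\neq0$ such that
\[
h(z)=f(z)-\frac{\kappa}{z}\,g\left(-\frac1{Nz}\right)
\]
extends holomorphically to $\C\setminus(-\infty,0]$.
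\end{lemma}

\begin{proof}
Let $\Phi(s)=(2\pi)^{-s}\Gamma(s)F(s)$ and $\Psi(s)=(2\pi)^{-s}\Gamma(s)G(s)$.
The duplication and reflection formulae give
\[
\Gamma_\R(s)\Gamma_\R(s+1)=2(2\pi)^{-s}\Gamma(s),\qquad
\frac{\Gamma_\R(1-s)\Gamma_\R(s+1)}{\Gamma_\R(2-s)\Gamma_\R(s)}=\tan\frac{\pi s}{2}.
\]
For trivial $\psi$, equation~\eqref{eq.FE} therefore reads
\begin{equation}\label{eq.FEtan}
\Phi(s)=w\left(\tan\frac{\pi s}2\right)^{p-2}N^{\frac12-s}\Psi(1-s).
\end{equation}
By Mellin inversion, followed in the second case by the substitution $s\mapsto1-s$,
\begin{align*}
f(z)&=\frac1{2\pi i}\int_{(3/2)}\Phi(s)e^{\pi is/2}z^{-s}\,ds,\\
\frac{i}{\sqrt N z}\,g\left(-\frac1{Nz}\right)&=\frac1{2\pi i}\int_{(-1/2)}N^{\frac12-s}\Psi(1-s)e^{\pi is/2}z^{-s}\,ds.
\end{align*}
Corollary~\ref{cor.growth} lets us move the first contour to $\Re(s)=-\frac12$.
We cross finitely many poles, so the sum $h_0(z)$ of the residues is holomorphic on $\C\setminus(-\infty,0]$.
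With $\kappa=iw(-i)^{p-2}/\sqrt N$, equation~\eqref{eq.FEtan} gives
\[
h(z)=h_0(z)+\frac w{2\pi i}\int_{(-1/2)}\left[\left(\tan\frac{\pi s}2\right)^{p-2}-(-i)^{p-2}\right]N^{\frac12-s}\Psi(1-s)e^{\pi is/2}z^{-s}\,ds.
\]
Write $s=-\frac12+it$, so that $|\tan(\pi s/2)|=1$ and $\Psi(1-s)\ll|s|e^{-\pi|t|/2}$.
The square bracket is $O(1)$ for $t\geq0$ and $O(e^{-\pi|t|})$ for $t\leq0$.
Since $|e^{\pi is/2}|=e^{-\pi t/2}$, the integrand is in both cases
\[
\ll|s|\,|z|^{1/2}e^{-(\pi-|\arg z|)|t|}.
\]
The integral thus converges locally uniformly on $\C\setminus(-\infty,0]$.
\end{proof}

\begin{lemma}\label{lem.transform}
Suppose that $F(s)$ has finitely many poles.
Let $\alpha\in\Q_{>0}$ and $\beta=-1/(N\alpha)$.
Then
\begin{multline}\label{eq.transform}
\frac\kappa\alpha(N\alpha^2)^sG(s,\beta)=F(s,\alpha)+\frac{s^2}{2\pi i\alpha}F(s+1,\alpha)\\
+\frac{s^2(s+1)^2}{2(2\pi i\alpha)^2}F(s+2,\alpha)+H(s),
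\end{multline}
where $H(s)$ is holomorphic in $\Re(s)>-2$.
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $\alpha$, and $A\equiv B$ means that $A-B$ continues to an entire function.
For $\Re(s)>1$ we have
\begin{align}
(2\pi)^{-s}\Gamma(s)F(s,\alpha)&\equiv\int_0^1f(\alpha+iy)y^{s-1}\,dy,\label{eq.MellinF}\\
(2\pi)^{-s}\Gamma(s)G(s,\beta)&=\int_0^\infty g(\beta+iu)u^{s-1}\,du.\label{eq.MellinG}
\end{align}
For $z=\alpha+iy$ with $0<y\leq1$, put $u=y/(N\alpha z)$.
Then
\[
\beta+iu=-\frac1{Nz},\qquad\kappa g(\beta+iu)=z\,(f-h)(z),\qquad du=\frac{dy}{Nz^2}.
\]
The curve traced by $u$ starts at $0$ and stays in the sector $|\arg u|\leq\arctan(1/\alpha)$, in which $g(\beta+iu)\ll|u|^{-1-\varepsilon}$.
By Cauchy's theorem, we may let the path in equation~\eqref{eq.MellinG} begin with this curve and then return to the positive real axis.
The part of the path after the curve contributes an entire function.
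Hence
\begin{equation}\label{eq.compare}
\frac\kappa\alpha(N\alpha^2)^s(2\pi)^{-s}\Gamma(s)G(s,\beta)\equiv\int_0^1(f-h)(\alpha+iy)\left(1+\frac{iy}\alpha\right)^{-s}y^{s-1}\,dy.
\end{equation}
Locally uniformly in $s$, we have
\[
\left(1+\frac{iy}\alpha\right)^{-s}=1+\frac{s}{i\alpha}\,y+\frac{s(s+1)}{2(i\alpha)^2}\,y^2+O(y^3).
\]
Insert this in equation~\eqref{eq.compare} and divide by $(2\pi)^{-s}\Gamma(s)$.
By equation~\eqref{eq.MellinF} at $s$, $s+1$ and $s+2$, the three main terms integrated against $f$ give the three main terms of equation~\eqref{eq.transform}, up to an entire function.
The remainder integrated against $f$ is holomorphic in $\Re(s)>-2$, since $f(\alpha+iy)\ll y^{-1-\varepsilon}$.
Lastly, $h$ is holomorphic at $\alpha$ by Lemma~\ref{lem.period}.
Taylor's formula at $y=0$ shows that its contribution to equation~\eqref{eq.compare} continues to $\Re(s)>-2$, with at most simple poles at $s=0$ and $s=-1$.
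These are removed by the division by $\Gamma(s)$.
\end{proof}

\begin{cor}\label{cor.entire}
If $F(s)$ has finitely many poles, then $F(s,\alpha)$ is entire for every $\alpha\in\Q$.
\end{cor}

\begin{proof}
By periodicity we may take $\alpha>0$.
By Lemma~\ref{lem.add}, none of $G(s,\beta)$, $F(s,\alpha)$ and $F(s+2,\alpha)$ has a pole in $-1\leq\Re(s)<0$.
By equation~\eqref{eq.transform}, neither has $F(s+1,\alpha)$.
So $F(s,\alpha)$ has no pole in $0\leq\Re(s)<1$, and Lemma~\ref{lem.add} allows no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ms}]
We work with $f_1(z)=\sum na_ne(nz)$ rather than $f(z)$, in order to avoid the pole of $\Gamma(s)$ at $s=0$.
Take polar coordinates $z=\alpha+Re^{i\theta}$, with $0<\theta<\pi$, about a rational point $\alpha$.
Then
\[
f_1(\alpha+Re^{i\theta})=\frac1{2\pi i}\int_{(-1/2)}\Gamma(s+1)F(s,\alpha)\left(2\pi Re^{i(\theta-\pi/2)}\right)^{-s-1}ds.
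\]
Indeed, this holds on $\Re(s)=\frac32$ by Mellin inversion, and Corollaries~\ref{cor.growth} and~\ref{cor.entire} let us move the contour without crossing a pole.
Apply Plancherel's theorem to $R^{1/2}f_1(\alpha+Re^{i\theta})$ as a function of $\log R$.
Since $|\Gamma(\frac12+it)|^2=\pi/\cosh(\pi t)$, we obtain
\[
\int_0^\infty|f_1(\alpha+Re^{i\theta})|^2\,dR=\frac1{4\pi}\int_{-\infty}^\infty\left|F\left(-\tfrac12+it,\alpha\right)\right|^2\frac{e^{(2\theta-\pi)t}}{\cosh(\pi t)}\,dt.
\]
The last fraction is at most $2e^{-2|t|\sin\theta}$, because $\sin\theta\leq\min(\theta,\pi-\theta)$.
Equation~\eqref{eq.addbound} therefore gives
\begin{equation}\label{eq.rays}
\sideset{}{^*}\sum_{a\bmod q}\int_0^\infty|f_1(a/q+Re^{i\theta})|^2\,dR\ll\frac{q^5\nu(q)}{\sin^5\theta}.
\end{equation}

Let $B(a/q)$ be the disc $|qz-a|^2\leq2y$.
In polar coordinates about $a/q$ it is given by $R\leq2q^{-2}\sin\theta$.
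On this disc,
\[
y^{2+\delta}\,dx\,dy=R^{3+\delta}(\sin\theta)^{2+\delta}\,dR\,d\theta\ll q^{-6-2\delta}\sin^5\theta\,dR\,d\theta.
\]
Integrating equation~\eqref{eq.rays} with this weight, we get
\begin{equation}\label{eq.discs}
\sideset{}{^*}\sum_{a\bmod q}\iint_{B(a/q)}|f_1(z)|^2y^{2+\delta}\,dx\,dy\ll\frac{\nu(q)}{q^{1+2\delta}}.
\end{equation}

The discs cover the strip $0<y\leq1$.
Indeed, Dirichlet's approximation theorem provides a reduced fraction $a/q$ with $q\leq y^{-1/2}$ and $|qx-a|\leq y^{1/2}$, and then $|qz-a|^2\leq2y$.
As $f_1$ has period $1$, summing equation~\eqref{eq.discs} over $q$ yields
\[
\int_0^1\!\int_0^1|f_1(z)|^2y^{2+\delta}\,dx\,dy\ll\sum_{q=1}^\infty\frac{\nu(q)}{q^{1+2\delta}}=\zeta(1+2\delta)\,\zeta\left(\tfrac54+2\delta\right)\ll\delta^{-1}.
\]
By Parseval's identity, the left-hand side equals
\[
\sum_{n=1}^\infty n^2|a_n|^2\int_0^1e^{-4\pi ny}y^{2+\delta}\,dy.
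\]
The range $y\leq1/n$ shows that the last integral is $\gg n^{-3-\delta}$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

By Remark~\ref{rem.primitive}, we may assume that $\phi$ is irreducible.
For $\ell\nmid N$ we have $a_\ell=\tr\phi(\Frob_\ell)-1$, and so
\[
|a_\ell|^2=\tr(\phi\otimes\bar\phi)(\Frob_\ell)+1-2\Re\tr\phi(\Frob_\ell).
\]
Let $s=1+\delta$ with $0<\delta\leq1$.
Keeping only the squarefree $n$, we find that
\begin{equation}\label{eq.lower}
\sum_{n=1}^\infty\frac{|a_n|^2}{n^s}\geq\prod_\ell\left(1+\frac{|a_\ell|^2}{\ell^s}\right)\asymp\frac{|L(s,\phi\otimes\bar\phi)|\,\zeta(s)}{|L(s,\phi)|^2}\asymp\delta^{-2}.
\end{equation}
The middle estimate holds because the Euler factors on its two sides agree up to factors $1+O(\ell^{-2})$.
The last follows from (A), since the trivial representation does not occur in $\phi$ and, by Schur's lemma, occurs once in $\phi\otimes\bar\phi$.

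As $\delta\to0^+$, equation~\eqref{eq.lower} is incompatible with the conclusion of Theorem~\ref{thm.ms}.
Hence $F(s)$ has infinitely many poles.
Each of them is a pole of $\Lambda(s,\phi)/\xi(s)=\gamma(s)F(s)$, because $\gamma(s)$ has no zeros.
\qed

\begin{remark}\label{rem.Euler}
Keep the assumption $p\geq1$, but allow $\phi$ to be reducible, and suppose instead that $P_\ell(1,\phi)\neq0$ for some prime $\ell$.
This is the alternative hypothesis of \cite{HO}, and under it the mean square bound is not even needed.
Up to Corollary~\ref{cor.entire}, irreducibility served only to exclude a pole at $s=1$ in Lemmas~\ref{lem.char} and~\ref{lem.add}.
So, if $F(s)$ had finitely many poles, the proof of that corollary would show that every $F(s,\alpha)$ is holomorphic outside $\{0,1\}$.
The same would then be true of
\[
F(s)-\frac1\ell\sum_{a\bmod\ell}F(s,a/\ell)=\sum_{\ell\nmid n}a_nn^{-s}=F(s)\,\frac{P_\ell(\ell^{-s},\phi)}{1-\ell^{-s}}.
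\]
But the right-hand side has a pole at $s=2\pi i/\log\ell$, where $F(s)\neq0$ by (A) and equation~\eqref{eq.FE}.
Thus $\Lambda(s,\phi)/\xi(s)$ again has infinitely many poles.
No unramified prime satisfies this hypothesis when the image of $\phi$ is a group of rotations, since every rotation of $\R^3$ has the eigenvalue $1$.
\end{remark}

\end{document}
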